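# A short proof of the classification of sextic permutation polynomials in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Chandler and Xiang classified the permutation polynomials of degree 6 over $\mathbb F_{2^t}$, using computer algebra for large fields and computer search for $t\le 7$. We give a short, self-contained proof that needs no computer. Hermite's criterion uses the sum of the values of $f^k$. We also use their second elementary symmetric function. The resulting equations settle all $t\ge5$ in a few lines, and they reduce $t=3,4$ to short hand calculations.

## 1. Introduction

Let $q=2^t$ with $t\ge3$. A *permutation polynomial* (PP) of $\mathbb F_q$ is a polynomial that induces a bijection of $\mathbb F_q$. Two polynomials are *equivalent* if one is obtained from the other by a sequence of the following operations, which preserve the PP property:

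- replacing $f(x)$ by $uf(vx+w)+z$, where $u,v,w,z\in\mathbb F_q$ and $uv\neq0$;
- *conjugating*, that is, squaring every coefficient.

Fix $\alpha\in\mathbb F_8$ and $\beta\in\mathbb F_{16}$ with $\alpha^3=\alpha+1$ and $\beta^4=\beta+1$. The main theorem of Li, Chandler and Xiang [4, Theorem 3.2] is the following.

**Theorem.** *A polynomial of degree 6 over $\mathbb F_q$ is a PP if and only if either $t$ is odd and it is equivalent to $x^6$, or it is equivalent to one of the following.*

| $q$ | polynomial |
|---|---|
| 8 | $f_1=x^6+x^5+x^3+x^2+x$ |
| 8 | $f_2=x^6+x^5+x^3+\alpha x^2+\alpha x$ |
| 8 | $f_3=x^6+x^5+\alpha x^3$ |
| 8 | $f_4=x^6+x^5+x^4+x^3+x^2$ |
| 8 | $f_5=x^6+x^5+x^4+x^3+x$ |
| 8 | $f_6=x^6+x^5+x^4+\alpha^3x^3+\alpha^4x^2+\alpha^6x$ |
| 8 | $f_7=x^6+x^5+x^4$ |
| 8 | $f_8=x^6+x^3+x^2$ |
| 16 | $f_9=x^6+x^5+x^3+\beta^3x^2+\beta^5x$ |
| 16 | $f_{10}=x^6+x^5+\beta^3x^4+x^3+\beta x^2+\beta^6x$ |
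| 16 | $f_{11}=x^6+x^5+\beta^3x^4+x^3+\beta^8x^2+\beta^{13}x$ |
| 32 | $f_{12}=x^6+x^5+x^2$ |

The assumption $t\ge 3$, which says that the degree is less than $q$, is implicit in [4]. It is needed because $x^6+x^3+x$ induces the identity on $\mathbb F_2$ and $\mathbb F_4$. The paper [4] also contains a separate theorem on degree 7, which we do not treat.

**Previous work.** Dickson [1] classified sextic PPs in odd characteristic and found restrictions on their coefficients in characteristic 2. According to [4], Mertens settled the case of even $t\ge6$.

The proof in [4] quotes Dickson's restrictions and adds five equations from Hermite's criterion. For odd $t$ it eliminates variables and factors the results, one factor having more than a hundred terms. It also needs a lemma on the roots of a family of quintics. The five fields with $3\le t\le7$ are left to a computer. I know of no other proof; the later accounts [2, 6] refer to [4].

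**What is new.** The theorem is that of [4], and the proof is new. Its key step is relation (B) of Lemma 2. For $f=x^6+ax^5+bx^4+cx^3+dx^2+ex$ and odd $t\ge7$, this relation gives

$$J=a^5,\qquad cJ=0,\qquad (a^3+c)J=0,\qquad\text{where } J=ad+bc+e.$$

Hence $a=0$. This replaces both the elimination and the quintic lemma. The same idea treats the small fields, so all twelve sporadic polynomials are derived by hand. We assume only basic facts about finite fields.

**Credit for the tools.** Lemma 1(a) is the easy half of the Hermite–Dickson criterion. The two instances of relation (A) used in Section 3 also occur in [4], and equation (3) is Dickson's. We reprove all of these. Elementary symmetric functions of the values of a polynomial were studied by Turnwald [7]. Lemma 1(b) can be viewed as Hermite's condition modulo 4, in the spirit of Wan's $p$-adic lifting [8]. Such lifts were recently applied to permutation binomials in [3, 5].

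## 2. Three lemmas

Write $[x^i]P$ for the coefficient of $x^i$ in $P$.

**Lemma 1.** *Let $f$ be a PP of $\mathbb F_q$ with $f(0)=0$. Let $0<k<q-1$, and write $f^k=\sum_{i>0}h_ix^i$.*

*(a) We have $\displaystyle\sum_{q-1\,\mid\, i}h_i=0$.*

*(b) If $h_i=0$ whenever $q-1\mid i$, then $\displaystyle\sum_{i<j,\ \ q-1\,\mid\, i+j}h_ih_j=0$.*

*Proof.* For a polynomial $P$, put

$$\sigma_1(P)=\sum_{u\in\mathbb F_q}P(u),\qquad \sigma_2(P)=\sum_{\{u,v\}}P(u)P(v),$$

where the second sum is over the two-element subsets of $\mathbb F_q$. Both are unchanged when the argument of $P$ is permuted.

Let $\gamma$ generate $\mathbb F_q^*$. The substitution $x\mapsto\gamma x$ multiplies $\sigma_1(x^i)$ by $\gamma^i$ and $\sigma_2(x^i)$ by $\gamma^{2i}$. Since $q-1$ is odd, both sums vanish if $q-1\nmid i$. If $i$ is a positive multiple of $q-1$, then $\sigma_1(x^i)=1$.

As $f$ is a PP, $\sigma_r(f^k)=\sigma_r(x^k)=0$ for $r=1,2$. Part (a) follows from the linearity of $\sigma_1$. Part (b) follows from the expansion

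$$\sigma_2(f^k)=\sum_i h_i^2\,\sigma_2(x^i)+\sum_{i<j}h_ih_j\bigl(\sigma_1(x^i)\sigma_1(x^j)-\sigma_1(x^{i+j})\bigr).\qquad\square$$

Every sextic is equivalent to a monic one without constant term. So, until the end of Section 4, let

$$f=x^6+ax^5+bx^4+cx^3+dx^2+ex$$

be a PP of $\mathbb F_q$, and put $J=ad+bc+e$. Note that $f$ has no nonzero root in $\mathbb F_q$.

*Scaling*, $f\mapsto v^{-6}f(vx)$, sends $(a,c)$ to $(a/v,c/v^3)$. *Translation*, $f\mapsto f(x+w)+f(w)$, fixes $a$ and $c$ and sends

$$(b,d,e)\longmapsto(b+w^2+aw,\ \ d+w^4+cw,\ \ e+aw^4+cw^2).\tag{1}$$

Both operations produce a PP of the same shape, so the general relations derived below remain valid after them.

Put $g_i=[x^i]f^3$. Multiplying $f$ by $f^2$ gives

$$\begin{aligned}
g_{15}&=a^3+c,& g_{14}&=b^2+a^2b+d,& g_{13}&=ab^2+a^2c+e,\\
g_{11}&=ac^2+b^2c+a^2e,& g_7&=ae^2+cd^2+c^2e,& g_3&=e^3.
\end{aligned}$$

**Lemma 2.** *Let $j\ge0$ and $C_i=[x^{q/4-i}]f^j$. Then*

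$$g_3C_1^4+g_7C_2^4+g_{11}C_3^4+g_{15}C_4^4=0\qquad\text{if }12j+10<q,\tag{A}$$

$$de\,C_1^4+J\,C_2^4+a\,C_3^4=0\qquad\text{if }12j+7<q.\tag{B}$$

*Proof.* All exponents in $f^{4j}$ are multiples of 4, and $[x^{q-4i}]f^{4j}=C_i^4$. Thus the left side of (A) is $[x^{q-1}](f^3f^{4j})$. It vanishes by Lemma 1(a), because $\deg f^{4j+3}<2(q-1)$.

For (B), apply Lemma 1(b) to $f^{2j+1}$, whose degree is less than $q-1$. Only pairs of exponents with sum $q-1$ contribute, and each such pair has one odd and one even member. So $x^{q-1}$ has coefficient zero in the product of the odd and even parts of $f^{2j+1}$. That product is

$$(ax^5+cx^3+ex)(x^6+bx^4+dx^2)\,f^{4j}.$$

In the product of the first two factors, the terms with exponent $\equiv3\pmod 4$ are $de\,x^3+Jx^7+ax^{11}$. This gives (B). $\square$

**Lemma 3.** *Let $R$ be a power of 4.*

*(i) We have $[x^{R-1}]f^{(R-1)/3}=c^{(R-1)/3}$.*

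*(ii) If $R\ge16$, then $[x^{R-i}]f^{(R+2)/6}=g_{16-i}$ for $i=1,2,3$.*

*Proof.* (i) We have $f^{(4R-1)/3}=f\cdot(f^{(R-1)/3})^4$, and $cx^3$ is the only term of $f$ with exponent $\equiv3\pmod4$. The claim follows by induction from $R=1$.

(ii) Write $(R+2)/6=3+8n$, where $n=(R-16)/48$ is an integer. Then $f^{8n}$ equals $x^{R-16}$ plus terms of degree at most $R-24$. Multiply by $f^3$, which has degree 18. $\square$

## 3. Necessity for $q\ge32$

### Odd $t\ge5$

Put $R=q/8$, a power of 4. First take $j=(R-1)/3$ in Lemma 2. The polynomial $f^j$ has degree $q/4-2$. Since $j\equiv1\pmod4$, it is $f$ times a monic fourth power, so its three top coefficients are those of $f$. Thus $(C_1,C_2,C_3,C_4)=(0,1,a,b)$, and (B) and (A) read

$$J=a^5,\qquad g_7+a^4g_{11}+b^4g_{15}=0.\tag{2}$$

Next take $j=2n$ with $n\le(R-1)/3$, so that $12j\le q-8$. Since $f^j$ is a square, $C_1=C_3=0$ and $C_2=([x^{R-1}]f^n)^2$. Hence (B) gives $J\cdot[x^{R-1}]f^n=0$. Choosing $n=(R-1)/3$ and $n=(R+2)/6$, we obtain from Lemma 3

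$$cJ=0,\qquad\text{and}\qquad (a^3+c)J=0\ \text{ if }t\ge7.$$

*Suppose $a\ne0$.* Then $J\ne0$, so $c=0$ and $t=5$. Scale to make $a=1$, and translate to make $e=0$. Now (2) says that $d=1$ and $b=0$. Thus $f=f_{12}$.

*Suppose $a=0$.* Translate to make $b=0$. Now (2) says that $e=0$ and $cd^2=0$. So $f$ is $x^6+cx^3$ or $x^6+dx^2$. Every element of $\mathbb F_q$ is both a cube and a fourth power, and $f$ has no nonzero root. Hence $f=x^6$.

### Even $t$

For the moment allow any even $t\ge4$. Apply Lemma 1(a) with $k=(q-1)/3$ and with $k=(q+2)/6$. The corresponding powers of $f$ have degrees $2(q-1)$ and $q+2$. By Lemma 3 we get $1+c^{(q-1)/3}=0$ and $g_{15}=0$. Therefore

$$c=a^3\ne0.\tag{3}$$

Scale to make $a=c=1$, and put

$$\eta=f(1)=1+b+d+e\neq0,\qquad p=b^2+b+d.$$

Then

$$J=\eta+1,\quad g_{15}=0,\quad g_{14}=p,\quad g_{13}=g_{11}=\eta+p,\quad g_7=\eta^2+\eta+p.\tag{4}$$

Now let $t\ge6$, and take $j=(q+8)/24$ in Lemma 2. By Lemma 3(ii) with $R=q/4$, we have $(C_1,C_2,C_3)=(0,p,\eta+p)$. So (B) and (A) read

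$$0=(\eta+1)p^4+(\eta+p)^4=\eta\,(p^4+\eta^3),$$

$$0=(\eta^2+\eta+p)p^4+(\eta+p)^5=\eta^2(p^4+\eta^3)+\eta^4p.$$

Since $\eta\ne0$, these give $p^4=\eta^3$ and $p=0$, a contradiction. So there is no sextic PP for even $t\ge6$.

## 4. Necessity for $q=8$ and $q=16$

Let $\operatorname{Tr}$ be the trace to $\mathbb F_2$. Recall that $w^2+w$ runs through all elements of trace zero. So when $a=1$, a translation can replace $b$ by any element of the same trace.

### The field $\mathbb F_8$

The conjugacy classes outside $\mathbb F_2$ are $\{\alpha,\alpha^2,\alpha^4\}$ and $\{\alpha^3,\alpha^5,\alpha^6\}$. Relation (B) with $j=0$ and Lemma 1(a) with $k=3$ give

$$e=ad+bc,\qquad g_7=g_{14}.\tag{5}$$

By scaling, we may assume $a\in\{0,1\}$.

**Case $a=0$.** Translate to make $b=0$. Then $e=0$ and $cd^2=d$. If $d=0$, then $f=x^6+cx^3$, which forces $f=x^6$ as before. Otherwise $cd=1$, and scaling to $c=1$ gives $f_8$.

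**Case $a=c=1$.** Translate to make $b\in\{0,1\}$. Since $e=b+d$, we have

$$f(\alpha)=1+b\alpha^2+d\alpha^4,\qquad f(\alpha^3)=b\alpha^2+d\alpha^4.$$

Both values are nonzero, and the same holds when $d$ is replaced by a conjugate.

- For $b=0$, this excludes $d=0$ and the class of $\alpha^3$. Up to conjugation $d\in\{1,\alpha\}$, giving $f_1$ and $f_2$.
- For $b=1$, it excludes the classes of $\alpha^2$ and $\alpha^5$. So $d\in\{1,0\}$, giving $f_4$ and $f_5$.

**Case $a=1$, $c\ne1$.** By (1), translation adds $(1+c)w$ to $g_{14}$, so we may assume $g_{14}=0$. Then $d=b^2+b$ and $e=d+bc$, and (5) gives

$$0=g_7=(1+c)(d^2+bc^2)=(1+c)\,b\,(b^3+b+c^2).$$

If $b=0$, then $f=x^3(x^3+x^2+c)$. This has the root $1$ if $c=0$, and the root $\alpha$ if $c=\alpha^5$. So $c$ is conjugate to $\alpha$, giving $f_3$.

If $b\neq0$, conjugate to make $b=1$, $\alpha$ or $\alpha^5$. Then $c^2=b^3+b$ gives $c=0$, $1$ or $\alpha^3$, respectively. The first choice is $f_7$, and the second is outside this case. The third has $(b,d,e)=(\alpha^5,\alpha^2,\alpha^4)$, and translation by $w=\alpha^3$ turns it into $f_6$.

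### The field $\mathbb F_{16}$

As in Section 3, we may assume $a=c=1$, and (4) holds. Put $D=d+d^4$. We also need

$$g_{16}=1+b,\qquad g_{12}=1+b^3+d,\qquad g_{10}=b+b^2d+d^2,\qquad g_6=d^3+be^2.$$

Apply Lemma 1(b) with $k=3$, which is allowed since $g_{15}=0$. The pairs of exponents with sum 15 contribute $de+Jd^4+e^4$, by the computation in the proof of (B). The pairs with sum 30 contribute $g_{12}+g_{13}+g_{14}g_{16}=e+b+b^2+bd$. Adding these and substituting $e=\eta+1+b+d$ gives

$$\eta^4+\eta+p^2+\eta D=0.\tag{6}$$

Next apply Lemma 1(a) to $f^7=f^3f^4$. The two relevant coefficients are

$$\begin{aligned}
[x^{15}]f^7&=g_3+g_7d^4+g_{11}e^4=e^3+\eta^2d^4+(\eta+p)(\eta^4+1+b^4),\\
[x^{30}]f^7&=g_6+g_{10}+g_{14}b^4+1=be^2+d^3+b+b^2d+d^2+pb^4+1.
\end{aligned}$$

Adding these and using $e^3+be^2=(\eta^2+1+b^2+d^2)(\eta+1+d)$ gives

$$\eta\,(\eta^4+\eta+p^2+\eta D)+\eta^3(p\eta+1)=0.$$

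With (6), this yields $p\eta=1$, and then (6) becomes $D=1+p^3+p^{12}$. Since $d=p+b+b^2$, we also have $D=p+p^4+\operatorname{Tr}b$. Therefore

$$\operatorname{Tr}b=1+p+p^3+p^4+p^{12}.\tag{7}$$

Conjugate to make $p\in\{1,\beta,\beta^3,\beta^5,\beta^7\}$. Translation fixes $p$, and $\operatorname{Tr}\beta^3=1$, so we may also take $b\in\{0,\beta^3\}$. Then $p$ determines $b$ by (7), and hence determines $d=p+b+b^2$ and $e=p^{-1}+1+b+d$.

| $p$ | right side of (7) | $(b,d,e)$ | conclusion |
|---|---|---|---|
| $1$ | $1$ | $(\beta^3,\beta^8,\beta^{13})$ | $f=f_{11}$ |
| $\beta$ | $\beta^{10}$ | none | impossible, as $\beta^{10}\notin\mathbb F_2$ |
| $\beta^3$ | $0$ | $(0,\beta^3,\beta^5)$ | $f=f_9$ |
| $\beta^5$ | $1$ | $(\beta^3,\beta,\beta^6)$ | $f=f_{10}$ |
| $\beta^7$ | $1$ | $(\beta^3,\beta^{12},\beta^4)$ | impossible, as $f(\beta^{12})=0$ |

This completes the proof of necessity.

## 5. The listed polynomials are permutations

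For odd $t$ we have $\gcd(6,q-1)=1$, so $x^6$ is a PP.

For $f_1,\dots,f_{11}$ we list the values. Encode $\sum\epsilon_i\alpha^i$ or $\sum\epsilon_i\beta^i$, with $0\le i<t$ and $\epsilon_i\in\{0,1\}$, by the integer $\sum\epsilon_i2^i$. In this notation,

$$\alpha^0,\dots,\alpha^6=1,2,4,3,6,7,5,$$

$$\beta^0,\dots,\beta^{14}=1,2,4,8,3,6,12,11,5,10,7,14,15,13,9.$$

| | values at $0,1,\dots,q-1$ |
|---|---|
| $f_1$ | 0, 1, 7, 6, 3, 2, 5, 4 |
| $f_2$ | 0, 1, 6, 7, 5, 4, 2, 3 |
| $f_3$ | 0, 2, 4, 7, 5, 1, 3, 6 |
| $f_4$ | 0, 1, 3, 2, 5, 4, 7, 6 |
| $f_5$ | 0, 1, 5, 4, 7, 6, 3, 2 |
| $f_6$ | 0, 1, 5, 3, 2, 7, 4, 6 |
| $f_7$ | 0, 1, 4, 3, 6, 5, 2, 7 |
| $f_8$ | 0, 1, 2, 7, 4, 3, 6, 5 |
| $f_9$ | 0, 15, 8, 7, 4, 11, 13, 2, 12, 3, 1, 14, 10, 5, 6, 9 |
| $f_{10}$ | 0, 7, 10, 13, 9, 14, 2, 5, 3, 4, 12, 11, 8, 15, 6, 1 |
| $f_{11}$ | 0, 1, 7, 6, 4, 5, 2, 3, 9, 8, 11, 10, 15, 14, 12, 13 |

Each row is a permutation.

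Finally, write $\mathbb F_{32}=\mathbb F_2(\theta)$ with $\theta^5=\theta^2+1$. The polynomial $f_{12}$ fixes $0$ and $1$, and it maps

$$\theta,\ \theta^3,\ \theta^5,\ \theta^7,\ \theta^{11},\ \theta^{15}\qquad\text{to}\qquad\theta^{27},\ \theta^{28},\ \theta^{9},\ \theta^{6},\ \theta^{16},\ \theta^{21}.$$

Each list represents all six conjugacy classes of $\mathbb F_{32}\setminus\mathbb F_2$. Since $f_{12}$ commutes with squaring, it is surjective. This proves the theorem. $\blacksquare$
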